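\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Diag}{\operatorname{Diag}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sd}{\mathbin{\triangle}}

\title{The Inverse Spectral Theorem via Commuting Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Inverse Spectral Theorem of Ambrus expresses the identity matrix as an explicit weighted sum of the tensors $\alpha\otimes\alpha$, where $\alpha$ runs over the solutions of $M\alpha=\alpha^{-1}$. It holds for transverse and proper complex matrices, and for real correlation matrices that may be singular. We prove both versions by one short argument in linear algebra. The solutions give common eigenvectors of a family of commuting self-adjoint operators, and the theorem is the expansion of a single coordinate vector in an orthogonal eigenbasis. The proof uses no residues, no count of the solutions, and no passage to the limit.
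\end{abstract}

\maketitle

\section{Introduction}\label{section:intro}

Mart\'inez and Ortega-Moreno \cite{MOM} recently settled the real polarization problem by averaging over all local extrema of a product of linear forms on the sphere. Ambrus \cite{AmbrusIST} then showed that their averaging formula is the trace of a matrix identity, which he called the \emph{Inverse Spectral Theorem} and proved by means of multidimensional residues. The purpose of this note is to obtain that theorem, in its full generality, from the ordinary spectral theorem.

\medskip

Let us fix the notation. Let $M=(m_{kj})\in\C^{n\times n}$ and $[n]=\{1,\ldots,n\}$. For $S\subseteq[n]$, we write $M_S$ for the principal submatrix indexed by $S$, and $x_S=\prod_{j\in S}x_j$ for $x\in\C^n$, with the conventions $\det M_\emptyset=x_\emptyset=1$. The diagonal matrix with entries $x_1,\ldots,x_n$ is $\D(x)$, the diagonal part of $M$ is $\Diag M$, and $x\otimes x=xx^\top$. A \emph{real Gram matrix} is a real symmetric positive semidefinite matrix; it is a \emph{correlation matrix} if also $\Diag M=I_n$.

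Following \cite{AmbrusThesis,AmbrusIST}, we call $\alpha\in\C^n$ an \emph{inverse eigenvector} of $M$ if
\begin{equation}\label{eq:iev}
\alpha_k(M\alpha)_k=1\qquad\text{for every }k\in[n].
\end{equation}
These vectors form the zero set $\I(M)$ of the map $f_M(x)=\bigl(x_k(Mx)_k-1\bigr)_{k\in[n]}$. The matrix $M$ is \emph{transverse} if the Jacobian determinant of $f_M$ vanishes nowhere on $\I(M)$, and \emph{proper} if $|f_M(x)|\to\infty$ as $|x|\to\infty$ in $\C^n$. The weight of $\alpha\in\I(M)$ is
\[
c(\alpha)=\frac1{\det\bigl(I_n+\D(\alpha)M\D(\alpha)\bigr)};
\]
the denominator will be seen to be nonzero in all cases considered. The two versions of the theorem are the following \cite[Theorems 1 and 2]{AmbrusIST}.

\begin{theorem}[Inverse Spectral Theorem, complex version]\label{thm:complex}
If $M\in\C^{n\times n}$ is transverse and proper, and $\Diag M=I_n$, then
\begin{equation}\label{eq:main}
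\sum_{\I(M)}c(\alpha)=1\qquad\text{and}\qquad\sum_{\I(M)}c(\alpha)\,\alpha\otimes\alpha=I_n.
\end{equation}
\end{theorem}

\begin{theorem}[Inverse Spectral Theorem, real version]\label{thm:real}
If $M$ is a real correlation matrix with $|m_{kl}|<1$ whenever $k\neq l$, then $\I(M)$ is a finite subset of $\R^n$, all weights are positive, and \eqref{eq:main} holds. The weights define a centered isotropic probability measure on $\R^n$.
\end{theorem}

Both will be read off from one statement.

\begin{proposition}\label{prop:moments}
Suppose that one of the following holds:
\begin{itemize}
\item[(C)] $M\in\C^{n\times n}$ is transverse and proper;
\item[(R)] $M$ is a real Gram matrix with positive diagonal entries.
\end{itemize}
Then $\I(M)$ is finite, and for every $S\subseteq[n]$ with $\det M_S\neq0$,
\begin{equation}\label{eq:moments}
\sum_{\I(M)}c(\alpha)\,\alpha_S=
\begin{cases}1&\text{if }S=\emptyset,\\ 0&\text{otherwise.}\end{cases}
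\end{equation}
In case \textup{(R)}, every inverse eigenvector is real and has positive weight.
\end{proposition}

To our knowledge, the residue calculation in \cite{AmbrusIST} is the only earlier proof of Theorem~\ref{thm:complex}. Theorem~\ref{thm:real} is deduced from it there by approximation, using the implicit function theorem and an estimate for the solutions that escape to infinity. For \emph{positive definite} real matrices, a short elementary proof is due to Ouimet and Greaves \cite{OG}; see also the account of Ambrus \cite{AmbrusElem}. It locates one solution in each orthant by optimization, proves an orthogonality relation, and concludes because the number of solutions equals the dimension $2^n$ of the space of multi-affine polynomials. Beyond that case, the count becomes the main difficulty. For complex matrices it would call for B\'ezout's theorem. For singular correlation matrices, Mart\'inez and Ortega-Moreno \cite{MOMAomoto} obtain it from a dimension theorem of Orlik and Terao \cite{OT}.

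Our argument needs no count, and it treats complex, positive definite and singular matrices together. It relies on Cramer's rule, the expansion $\det(I_n+A)=\sum_S\det A_S$, and two textbook facts: commuting operators on a nonzero finite-dimensional complex space have a common eigenvector, and commuting self-adjoint operators on a Euclidean space have an orthogonal basis of common eigenvectors.

Several ingredients have precedents. The bilinear form and the vectors $w_\alpha$ below are those behind the orthogonal matrix in \cite[proof of Theorem~1]{OG}, and monomials indexed by independent sets are used in \cite{MOMAomoto}. The idea for the operators comes from Atkinson's multiparameter spectral theory \cite{Atkinson}, which is applied to polynomial systems in \cite{PH}. Indeed, \eqref{eq:iev} says that the $n$ matrices
$\left(\begin{smallmatrix}\alpha_k&-1\\-1&(M\alpha)_k\end{smallmatrix}\right)$
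are singular, and for proper $M$ our operators are the ones that Atkinson attaches to this problem. Commuting symmetric operators whose eigenvectors come from critical points also occur in Varchenko's Bethe ansatz for hyperplane arrangements \cite{Var06,Var11}. What we add is the application to inverse eigenvectors, with a direct verification that allows principal minors to vanish. No result of these works is assumed.

The proof occupies Sections \ref{section:minors}--\ref{section:proof}, throughout which $M$ satisfies (C) or (R). Section~\ref{section:consequences} records some by-products.

\section{Principal minors}\label{section:minors}

We first translate the hypotheses into linear algebra. For case (C), these observations also appear in \cite[Propositions 1 and 2]{AmbrusIST}. Let
\[
\F=\{S\subseteq[n]:\ \det M_S\neq0\}.
\]

\begin{lemma}\label{lemma:minors}
A set $S$ belongs to $\F$ if and only if the columns of $M$ indexed by $S$ are linearly independent. In case \textup{(C)}, the family $\F$ contains all subsets of $[n]$, and $\det(I_n+\D(\alpha)M\D(\alpha))\neq0$ for every $\alpha\in\I(M)$.
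\end{lemma}

\begin{proof}
If $\det M_S\ne0$, the columns are clearly independent. If $\det M_S=0$, take $z\neq0$ supported in $S$, real in case (R), with $(Mz)_k=0$ for $k\in S$. Then $z_k(Mz)_k=0$ for all $k\in[n]$. In case (C) this is impossible, as $f_M$ would be constant on the line $\C z$. In case (R) it gives $z^\top Mz=0$, so $Mz=0$ and the columns are dependent.

The Jacobi matrix of $f_M$ at $\alpha\in\I(M)$ is $\D(\alpha)^{-1}+\D(\alpha)M$. Multiplying it on the right by $\D(\alpha)$ proves the last claim.
\end{proof}

In both cases, then, $\F$ contains all singletons and is closed under taking subsets. Let $W$ be the space of complex functions on the subsets of $[n]$ that vanish outside $\F$, with the symmetric \emph{bilinear} form
\[
\la w,w'\ra=\sum_{S\in\F}\det M_S\;w(S)\,w'(S).
\]
For $\alpha\in\C^n$, define $w_\alpha\in W$ by $w_\alpha(S)=\alpha_S$ for $S\in\F$. Expanding into principal minors, we find
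\begin{equation}\label{eq:norm}
\la w_\alpha,w_\alpha\ra=\det\bigl(I_n+\D(\alpha)M\D(\alpha)\bigr).
\end{equation}

\section{Commuting operators}\label{section:operators}

Write $S\sd k$ for the symmetric difference of $S$ and $\{k\}$. Let $m_k$ and $e_k$ be the $k$th rows of $M$ and $I_n$, and put
\[
r_k^S=\begin{cases}m_k&\text{if }k\in S,\\ e_k&\text{if }k\notin S.\end{cases}
\]
The matrix $B_S$ with rows $r_1^S,\ldots,r_n^S$ has determinant $\det M_S$. Note that \emph{$B_S$ and $B_{S\sd k}$ differ only in the $k$th row}.

For $S\in\F$, each row vector $u\in\C^n$ has a unique expansion $u=\sum_k a_k^S(u)\,r_k^S$. Define an operator $T_u$ on $W$ by
\begin{equation}\label{eq:T}
(T_uw)(S)=\sum_k a_k^S(u)\,w(S\sd k),\qquad S\in\F.
\end{equation}
Thus $T_u$ depends linearly on $u$, and
\begin{equation}\label{eq:flip}
(T_uw)(S)=w(S\sd k)\qquad\text{when }u=r_k^S.
\end{equation}

Let $L\subseteq\C^n$ be the span of the rows of $M$, and set $N(S)=\{k: S\sd k\in\F\}$. We claim that
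\begin{equation}\label{eq:support}
u=\sum_{k\in N(S)}a_k^S(u)\,r_k^S\qquad\text{for all }u\in L,\ S\in\F.
\end{equation}
Indeed, let $k\notin N(S)$. Then $k\notin S$, and Lemma~\ref{lemma:minors} provides $z\in\ker M$ supported in $S\cup\{k\}$ with $z_k=1$. Since $r_k^Sz=1$ and $r_j^Sz=0$ for $j\neq k$, we get $a_k^S(u)=uz=0$.

\begin{lemma}\label{lemma:commute}
The operators $T_u$, $u\in L$, are self-adjoint with respect to $\la\cdot,\cdot\ra$, and they commute.
\end{lemma}

\begin{proof}
We have
\[
\la T_uw,w'\ra=\sum_k\ \sum_{S:\ S,\,S\sd k\in\F}\det M_S\;a_k^S(u)\;w(S\sd k)\,w'(S).
\]
By Cramer's rule, $\det M_S\;a_k^S(u)$ is the determinant of $B_S$ with its $k$th row replaced by $u$. This number is the same for $S$ and $S\sd k$. Hence the substitution $S\mapsto S\sd k$ in the inner sum just interchanges $w$ and $w'$, and $T_u$ is self-adjoint.

Now let $u,v\in L$ and $S\in\F$. Apply \eqref{eq:T} to $T_u$, and expand $v$ by \eqref{eq:support}:
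\[
(T_uT_vw)(S)=\sum_{k,l\in N(S)}a_k^S(u)\,a_l^S(v)\,h_{kl},
\qquad\text{where } h_{kl}=(T_{r_l^S}\,w)(S\sd k).
\]
For $k\neq l$ we have $r_l^S=r_l^{S\sd k}$, so $h_{kl}=w(S\sd k\sd l)=h_{lk}$ by \eqref{eq:flip}. The sum is therefore symmetric in $u$ and $v$.
\end{proof}

By a \emph{common eigenvector} we mean an eigenvector of all $T_u$ with $u\in L$.

\begin{lemma}\label{lemma:eigen}
The common eigenvectors $w$ with $w(\emptyset)=1$ are exactly the $w_\alpha$ with $\alpha\in\I(M)$, and $T_{m_k}w_\alpha=\alpha_k^{-1}w_\alpha$. In case \textup{(C)}, no common eigenvector vanishes at $\emptyset$.
\end{lemma}

\begin{proof}
Let $\alpha\in\I(M)$. The number $r_k^S\alpha$ equals $\alpha_k^{-1}$ for $k\in S$ and $\alpha_k$ for $k\notin S$, so $\alpha_{S\sd k}=(r_k^S\alpha)\,\alpha_S$. By \eqref{eq:T} and \eqref{eq:support}, $T_uw_\alpha=(u\alpha)\,w_\alpha$ for every $u\in L$.

Conversely, suppose that $w(\emptyset)=1$ and $T_{m_k}w=\lambda_kw$ for all $k$. Put $\alpha_k=w(\{k\})$. By~\eqref{eq:flip},
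\[
\lambda_k\,w(S)=w(S\setminus\{k\})\qquad\text{for }k\in S\in\F.
\]
The choice $S=\{k\}$ gives $\lambda_k\alpha_k=1$, and then $w=w_\alpha$ by induction on the size of $S$. Since $B_\emptyset=I_n$, we also have $\lambda_k=(T_{m_k}w)(\emptyset)=\sum_jm_{kj}\alpha_j$. Thus $\alpha\in\I(M)$.

In case (C), $M$ is invertible, so $e_k\in L$. For a common eigenvector $w$ and $k\notin S$, the value $w(S\cup\{k\})=(T_{e_k}w)(S)$ is then a multiple of $w(S)$. Hence $w(\emptyset)=0$ would force $w=0$.
\end{proof}

\section{Proof of the Inverse Spectral Theorem}\label{section:proof}

\begin{proof}[Proof of Proposition~\ref{prop:moments}]
First, $W$ has an orthogonal basis consisting of common eigenvectors $w$ with $\la w,w\ra\neq0$.

In case (R), the form is positive definite on the real functions in $W$, and the operators $T_{m_k}$ preserve this real subspace. By Lemma~\ref{lemma:commute}, the spectral theorem applies and yields a real basis of the required kind.

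In case (C), every common eigenvector satisfies $\la w,w\ra\neq0$, by Lemmas \ref{lemma:minors} and \ref{lemma:eigen} and \eqref{eq:norm}. Pairwise orthogonal common eigenvectors are therefore linearly independent. As long as they do not span $W$, their orthogonal complement is nonzero. It is invariant by self-adjointness, so it contains a further common eigenvector. Repeating this step produces the basis.

Now let $\delta\in W$ be equal to $1$ at $\emptyset$ and to $0$ elsewhere, so that $\la\delta,w\ra=w(\emptyset)$. Basis vectors vanishing at $\emptyset$ do not contribute to the orthogonal expansion of $\delta$. By Lemma~\ref{lemma:eigen}, the others are, after scaling, the vectors $w_\alpha$ with $\alpha$ in a finite set $\J\subseteq\I(M)$. In view of \eqref{eq:norm}, the expansion reads
\begin{equation}\label{eq:expansion}
\delta=\sum_{\alpha\in\J}\frac{\la\delta,w_\alpha\ra}{\la w_\alpha,w_\alpha\ra}\,w_\alpha=\sum_{\alpha\in\J}c(\alpha)\,w_\alpha.
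\end{equation}
In case (R), each $\alpha\in\J$ is real and $c(\alpha)>0$, because the basis is real.

Finally, let $\beta\in\I(M)$. As $\la\delta,w_\beta\ra=1$, some $\alpha\in\J$ has $\la w_\alpha,w_\beta\ra\neq0$. Non-orthogonal eigenvectors of the self-adjoint operator $T_{m_k}$ have the same eigenvalue, so $\alpha_k^{-1}=\beta_k^{-1}$ for all $k$. Hence $\J=\I(M)$, and \eqref{eq:moments} is the value of \eqref{eq:expansion} at $S$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:complex} and \ref{thm:real}]
In both theorems, $\F$ contains every set with at most two elements; in the real case this is because $1-m_{kl}^2>0$. By \eqref{eq:moments}, the weights sum to $1$, the first moments $\sum c(\alpha)\alpha_k$ vanish, and $\sum c(\alpha)\alpha_k\alpha_l=0$ for $k\neq l$. Summing \eqref{eq:iev} against the weights then gives
\begin{equation}\label{eq:diagonal}
1=\sum_jm_{kj}\sum_{\I(M)}c(\alpha)\,\alpha_k\alpha_j=m_{kk}\sum_{\I(M)}c(\alpha)\,\alpha_k^2.
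\end{equation}
Since $m_{kk}=1$, this proves \eqref{eq:main}. The remaining assertions of Theorem~\ref{thm:real} are contained in Proposition~\ref{prop:moments}.
\end{proof}

\section{Extensions and consequences}\label{section:consequences}

In case (R), the symmetry of $M$ served only to show that its principal minors are nonnegative and that a vanishing one has dependent columns in $M$. The same proof therefore gives the following.

\begin{theorem}[Inverse Spectral Theorem without symmetry]\label{thm:nonsymmetric}
Let $M\in\R^{n\times n}$ have nonnegative principal minors, those of order one and two being positive. Assume that the columns of $M$ indexed by $S$ are linearly dependent whenever $\det M_S=0$. Then $\I(M)$ is a finite subset of $\R^n$, the weights are positive and sum to $1$, and
\[
\sum_{\I(M)}c(\alpha)\,\alpha\otimes\alpha=(\Diag M)^{-1}.
\]
\end{theorem}

These hypotheses survive the multiplication of rows by positive numbers. We may thus take $M=\D(t)^{-1}G$, where all $t_k>0$ and $G$ is the Gram matrix of nonzero, pairwise nonparallel real vectors. Then \eqref{eq:iev} becomes $\alpha_k(G\alpha)_k=t_k$, and we recover the three extensions in \cite[Section~6]{AmbrusIST} at once.

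Since Proposition~\ref{prop:moments} permits parallel vectors, the polarization inequality also follows without approximation.

\begin{corollary}[Strong polarization inequality \cite{MOM}]
For any unit vectors $u_1,\ldots,u_n\in\R^d$, some unit vector $v\in\R^d$ satisfies $\sum_k (u_k\cdot v)^{-2}\leq n^2$.
\end{corollary}

\begin{proof}
Let $M$ be the Gram matrix of the vectors, and let $n_k$ be the number of indices $j$ with $u_j=\pm u_k$. For these $j$, equation \eqref{eq:iev} gives $m_{kj}\alpha_j=\alpha_k$, while $\{k,j\}\in\F$ for all other $j$. The first equality of \eqref{eq:diagonal} thus yields $\sum c(\alpha)\alpha_k^2=1/n_k\leq1$. Summing over $k$, we find $\alpha\in\I(M)$ with $|\alpha|^2\leq n$. The vector $v=n^{-1/2}\sum_j\alpha_ju_j$ has $|v|^2=\alpha^\top M\alpha/n=1$ and $(u_k\cdot v)^{-2}=n\alpha_k^2$, which proves the bound.
\end{proof}

The value $1/n_k$ also shows that \eqref{eq:main} fails for every real correlation matrix having an off-diagonal entry $\pm1$, so the hypothesis of Theorem~\ref{thm:real} is necessary.

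\begin{thebibliography}{99}

\bibitem{AmbrusThesis}
G.~Ambrus, \emph{Analytic and Probabilistic Problems in Discrete Geometry}, PhD thesis, University College London, 2009.

\bibitem{AmbrusIST}
G.~Ambrus, \emph{Isotropic decompositions via inverse eigenvectors}, arXiv:2607.26048 (2026).

\bibitem{AmbrusElem}
G.~Ambrus, \emph{An elementary solution of the polarization problem}, arXiv:2609.31124 (2026).

\bibitem{Atkinson}
F.~V.~Atkinson, \emph{Multiparameter Eigenvalue Problems}, Academic Press, New York, 1972.

\bibitem{MOM}
\'A.~D.~Mart\'inez and O.~Ortega-Moreno, \emph{Polarization problems and Coxeter systems}, arXiv:2605.28744 (2026).

\bibitem{MOMAomoto}
\'A.~D.~Mart\'inez and O.~Ortega-Moreno, \emph{Aomoto interpolation and Coxeter systems}, arXiv:2607.24566 (2026).

\bibitem{OT}
P.~Orlik and H.~Terao, \emph{Commutative algebras for arrangements}, Nagoya Math. J., 134 (1994), pp.~65--73.

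\bibitem{OG}
F.~Ouimet and D.~Greaves, \emph{A proof of the strong Gaussian product inequality conjecture}, arXiv:2609.20234 (2026).

\bibitem{PH}
B.~Plestenjak and M.~E.~Hochstenbach, \emph{Roots of bivariate polynomial systems via determinantal representations}, SIAM J. Sci. Comput., 38 (2016), pp.~A765--A788.

\bibitem{Var06}
A.~Varchenko, \emph{Bethe ansatz for arrangements of hyperplanes and the Gaudin model}, Mosc. Math. J., 6 (2006), pp.~195--210.

\bibitem{Var11}
A.~Varchenko, \emph{Quantum integrable model of an arrangement of hyperplanes}, SIGMA, 7 (2011), paper 032.

\end{thebibliography}

\end{document}
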